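\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Expect}{\mathbb E}
\newcommand{\Pw}{\mathsf P}
\newcommand{\Ew}{\mathsf E}
\newcommand{\En}{\mathcal E}
\newcommand{\Paths}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\capa}{Cap}

\begin{document}

\title{Uniform spanning forests on uniformly transient networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ends of the trees in the wired uniform spanning forest of a transient network. The paths leading from a vertex $v$ into its past are treated as a critical branching structure with many types. This gives a survival estimate valid on every such network: the probability that one of these paths has capacity at least $t$ is at most $14c(v)/t$, where $c(v)$ is the weighted degree. Hence all trees have one end whenever every infinite path has infinite capacity. This applies to all uniformly transient networks, which answers a question of Hutchcroft. It also settles the remaining case of a question of Lyons, Morris and Schramm on anchored isoperimetric inequalities. Conversely, a transient network that is not uniformly transient can be given a tree with several ends by adding edges. The survival estimate extends to non-reversible Markov chains.
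\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:intro}

The uniform spanning tree is one of the few models of statistical mechanics that can be analysed on an arbitrary graph, thanks to its links with random walks and electrical networks. On an infinite graph, one contracts the exterior of a large finite set to a point, takes a uniform spanning tree, and passes to the limit. The result is the \emph{wired uniform spanning forest}, all of whose components are infinite trees. The first question about their shape is whether they have \emph{one end}, that is, whether they contain no doubly infinite path. Pemantle \cite{pemantle} proved this for $\Z^d$ with $2\le d\le4$, and Benjamini, Lyons, Peres and Schramm \cite{blps} proved it for all transient Cayley graphs. The property is also a basic input in the theory of Abelian sandpiles on infinite graphs \cite{jarairedig,jaraiwerning}.

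Transience alone does not imply one end, and one would like to know what has to be added. The property is known for transient unimodular random networks \cite{aldouslyons,hutchcroft2016,hutchcroft2018} and for a large class of planar graphs \cite{hutchcroftnachmias}. Without symmetry or planarity, the main criteria are isoperimetric. Using the conductance martingale of Morris \cite{morris}, Lyons, Morris and Schramm \cite{lms} showed, essentially, that it suffices for all finite sets of volume $s$ to have boundary at least $\Phi(s)$, where
\begin{equation}\label{eq:thomassen}
\int_1^\infty\frac{ds}{\Phi(s)^2}<\infty .
\end{equation}
This is the integral test for transience due to Thomassen \cite{thomassen}. For transience, the inequality is only needed in its \emph{anchored} form, for connected sets containing a fixed vertex. Question~7.9 of \cite{lms} asks whether the anchored form also gives one end. Hutchcroft \cite[Theorem~2.1]{hutchcroft2018} proved this for conductances bounded below and sufficiently regular $\Phi$, under the additional hypothesis
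\begin{equation}\label{eq:extra}
\int_1^\infty\exp\biggl(-\varepsilon\Bigl(\int_r^\infty\frac{ds}{\Phi(s)^2}\Bigr)^{-1}\biggr)\,dr<\infty
\qquad\text{for all }\varepsilon>0 .
\end{equation}
For $\Phi(s)=s^{1/2}\log^\alpha(1+s)$, condition \eqref{eq:thomassen} means $\alpha>\frac12$, whereas \eqref{eq:extra} requires $\alpha>1$.

The hypothesis of Lyons, Morris and Schramm implies that the network is \emph{uniformly transient}: the effective resistance from a vertex to infinity is bounded. Hutchcroft \cite[Section~7]{hutchcroft2018} asked whether uniform transience itself is sufficient, provided that the conductances are bounded below. In the same paper he showed that the event that all trees have one end has probability $0$ or $1$ (see Li and Yu \cite{liyu} for a recent general zero-one law), and that this probability is not invariant under rough isometries. We answer both questions affirmatively. The difficulty is that the capacity of a path may grow very slowly with its length, so that one cannot afford a sum over all paths.

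Our argument has a parallel in the treatment of Sierpi\'nski graphs by Shinoda, Teufl and Wagner \cite{stw}. They enlarge the class of spanning trees to a class of forests that is closed under restriction. Given its type, a restricted forest is again uniform. Paths in the tree are therefore described by a multi-type Galton-Watson process, whose growth is read off from the eigenvectors of the mean matrix. A similar description holds on an arbitrary network. The type of a path is now the domain that remains when the path is removed, together with the tip of the path, and harmonic measure plays the part of the eigenvector. Since the class of all domains is closed under restriction, a survival estimate can be proved for all of them at once by induction.

The independence of different subtrees is lost in this generality. We replace it by the observation of Hutchcroft \cite{hutchcroft2018,hutchcroft2020} that a path of large capacity is quickly destroyed when the forest is resampled by random walks. The induction allows us to apply this observation to at most three paths at a time, and this is why no growth condition is needed. Distinguishing between few and many survivors in a self-improving inequality is an idea familiar from Kozma and Nachmias \cite{kozmanachmias} and from \cite{hutchcroft2020}.

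Our results are as follows. The forest of a transient network is oriented towards infinity, and the \emph{past} of a vertex $v$ consists of the vertices whose oriented path passes through $v$.

\begin{itemize}
\item On every transient network, the past of $v$ contains a path from $v$ of capacity at least $t$ with probability at most $14c(v)/t$ (Theorem~\ref{theorem:past}). This follows from an inequality for finite forests, which is proved in Section~\ref{section:survival}.
\item If every infinite path has infinite capacity, then all trees have one end almost surely (Theorem~\ref{theorem:rays}).
\item In particular, all trees have one end on every \emph{uniformly transient} network (Theorem~\ref{theorem:uniform}). No bounds on the degrees or conductances are required.
\item The same holds under an \emph{anchored isoperimetric inequality} satisfying \eqref{eq:thomassen}, if the weighted degrees are bounded below (Theorem~\ref{theorem:anchored}). Thus \eqref{eq:extra} can be dropped.
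\item Section~\ref{section:converse} contains two converse statements. If all trees have one end, then the trace of the random walk has infinite capacity (Proposition~\ref{proposition:trace}). Moreover, a transient network is uniformly transient if and only if all trees have one end in every network obtained from it by adding edges or increasing conductances (Theorem~\ref{theorem:characterisation}).
\end{itemize}

\section{Notation and Preliminaries}
\label{section:notation}

A \emph{network} $G=(V,c)$ consists of a countably infinite set $V$ and a symmetric function $c\colon V\times V\to[0,\infty)$ vanishing on the diagonal. The pairs with $c(x,y)>0$ are the \emph{edges}, and they are required to form a connected, locally finite graph. Parallel edges can be merged and loops deleted without affecting ends or capacities. We write
\[ c(x)=\sum_y c(x,y),\qquad c(A)=\sum_{x\in A}c(x),\qquad c(\partial A)=\sum_{x\in A,\,y\notin A}c(x,y). \]
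A \emph{path} is a finite or infinite sequence of distinct vertices in which consecutive vertices are adjacent. We identify it with its vertex set when convenient. The last vertex of a finite path is its \emph{tip}, and an infinite path is a \emph{ray}. An infinite tree has one end if any two of its rays differ in only finitely many vertices.

The \emph{random walk} $(X_n)_{n\ge0}$ has transition probabilities $p(x,y)=c(x,y)/c(x)$. Its law is denoted by $\Pw_x$ if $X_0=x$, and we set $\Pw_\xi=\sum_x\xi(x)\Pw_x$ for a finite measure $\xi$ on $V$. Let
\[ \tau_A=\inf\{n\ge0: X_n\in A\},\qquad \tau_A^+=\inf\{n\ge1: X_n\in A\},\qquad \sigma_A=\tau_{V\setminus A}. \]
Braces around singletons are omitted. The \emph{energy} of a function $\varphi$ on $V$ is
\[ \En(\varphi)=\tfrac12\sum_{x,y}c(x,y)\bigl(\varphi(x)-\varphi(y)\bigr)^2 . \]
For finite sets $A\subseteq U$, Dirichlet's principle states that
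\begin{equation}\label{eq:capU}
\capa_U(A):=\sum_{x\in A}c(x)\,\Pw_x(\sigma_U<\tau_A^+)
=\min\bigl\{\En(\varphi): \varphi|_A=1,\ \varphi|_{V\setminus U}=0\bigr\},
\end{equation}
see for instance \cite{lyonsperes}. As $U$ increases to $V$, this quantity decreases to the \emph{capacity}
\begin{equation}\label{eq:cap}
\capa(A):=\sum_{x\in A}c(x)\,\Pw_x(\tau_A^+=\infty)
=\inf\bigl\{\En(\varphi): \varphi|_A=1,\ \varphi\text{ finitely supported}\bigr\}.
\end{equation}
The capacity of an infinite set is the supremum of the capacities of its finite subsets. Capacity is increasing and subadditive in $A$, and it is increasing in $c$. The network is \emph{transient} if $\capa(x)>0$ for one, and hence every, vertex $x$. It is \emph{uniformly transient} if $\inf_x\capa(x)>0$.

Let $D\subset V$ be finite. A \emph{forest on $D$} is a map $f\colon D\to V$ without cycles such that $p(x,f(x))>0$ for all $x\in D$. We think of $f$ as placing an arrow from $x$ to $f(x)$. The \emph{branch} of $x\in V$ is the path $x,f(x),f(f(x)),\dotsc$, stopped at its first vertex outside $D$. That vertex is the \emph{root} of $x$; in particular, a vertex outside $D$ is its own root. Define a probability measure on forests by
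\[ \mu_D(f)=\frac1{Z_D}\prod_{x\in D}p(x,f(x)), \]
where $Z_D$ is the normalising constant. If we identify all vertices outside $D$ and forget the orientation, then $\mu_D$ becomes the usual weighted uniform spanning tree measure. We write $F$ for a random forest. By Wilson's theorem \cite{wilson}, the branch of $x$ under $\mu_D$ is distributed as the loop erasure of $(X_0,\dotsc,X_{\sigma_D})$ under $\Pw_x$. In particular,
\begin{equation}\label{eq:root}
\mu_D(\text{the root of $x$ is $y$})=\Pw_x(X_{\sigma_D}=y).
\end{equation}

Suppose that $G$ is transient. As the finite set $U$ increases to $V$, the measures $\mu_U$ converge weakly to the law of a random map $F_\infty\colon V\to V$ without cycles, see \cite[Theorem~5.1]{blps} and its proof. The edges $\{x,F_\infty(x)\}$ form the \emph{wired spanning forest}. The ray $x,F_\infty(x),F_\infty(F_\infty(x)),\dotsc$ is the \emph{future} of $x$.

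In Section~\ref{section:converse} we also use the limit of the measures $\mu_{U\setminus\{o\}}$, in which a vertex $o$ is an additional root. Let $T_o$ be the component of $o$ in this forest. By Wilson's algorithm, the branch of $x$ is the loop erasure of a random walk from $x$ that is stopped if it reaches $o$. Given that this branch is a finite path $\beta$, a further vertex $z$ lies in $T_o$ with probability $\Pw_z(\tau_\beta<\infty)$. The following is \cite[Proposition~3.1]{lms}; one direction is due to J\'arai and Redig \cite{jarairedig}.

\begin{proposition}\label{proposition:lms}
Let $G$ be transient. Then $T_o$ is almost surely finite if and only if the wired spanning forest almost surely does not contain two edge-disjoint rays starting at $o$.
\end{proposition}

Finally, we need the Markov chain tree theorem in its probabilistic form, see \cite{anantharam} or \cite[Section~4.4]{lyonsperes}. It is the basis of the algorithm of Aldous \cite{aldous} and Broder \cite{broder}, and it does not require reversibility.

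\begin{proposition}\label{proposition:tree}
Let $(Y_n)_{n\le0}$ be a stationary irreducible Markov chain on a finite set. From every state other than $Y_0$, draw an arrow along the step that follows the last visit to this state. The arrows form a spanning tree oriented towards $Y_0$. The probability of obtaining a given oriented spanning tree is proportional to the product of the transition probabilities along its arrows.
\end{proposition}

\section{Spanning forests on finite sets}
\label{section:finite}

A finite or infinite path $\beta=(\beta_0,\beta_1,\dotsc)$ is called a \emph{limb} of a forest $f$ at the vertex $\beta_0$ if $f(\beta_i)=\beta_{i-1}$ for all $i\ge1$. Thus limbs run against the arrows. For a finite set $D$ and a vertex $o\notin D$, let $\Paths(D,o)$ be the set of paths that start at $o$ and have all their other vertices in $D$. These are the possible limbs at $o$, and the trivial path $(o)$ is one of them.

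We begin with the standard fact that the family of measures $\mu_D$ is closed under restriction.

\begin{lemma}\label{lemma:restrict}
Let $F$ have law $\mu_D$ and let $\gamma\in\Paths(D,o)$. Given that $\gamma$ is a limb of $F$, the restriction of $F$ to $D\setminus\gamma$ has law $\mu_{D\setminus\gamma}$.
\end{lemma}

\begin{proof}
Adding the arrows $\gamma_i\mapsto\gamma_{i-1}$ to a forest on $D\setminus\gamma$ creates no cycle, since these arrows lead to $o\notin D$. Restriction is therefore a bijection from the forests on $D$ with limb $\gamma$ to the forests on $D\setminus\gamma$. It divides all weights by the same factor.
\end{proof}

For the rest of this section and in the next one, fix a finite measure $\xi$ on $V$ and set
\[ H_D(A)=\Pw_\xi(\tau_A\le\sigma_D). \]
This is increasing in $A$. For a single vertex $o\notin D$, it is the harmonic measure $H_D(o)=\Pw_\xi(X_{\sigma_D}=o)$. The next lemma shows that, on average, harmonic measure does not increase when it is passed on along limbs.

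\begin{lemma}\label{lemma:mean}
Let $\Gamma\subseteq\Paths(D,o)$, and suppose that no element of $\Gamma$ is an initial segment of another. Write $z(\gamma)$ for the tip of $\gamma$. Then
\[ \sum_{\gamma\in\Gamma}\mu_D(\gamma\text{ is a limb})\,H_{D\setminus\gamma}(z(\gamma))\le H_D(o). \]
\end{lemma}

\begin{proof}
Fix $x\in V$, and let $E_\gamma$ be the event that the branch of $x$ ends with the reversal of $\gamma$. This happens if and only if $\gamma$ is a limb and the root of $x$ in the restriction to $D\setminus\gamma$ is $z(\gamma)$. By Lemma~\ref{lemma:restrict} and \eqref{eq:root},
\[ \mu_D(E_\gamma)=\mu_D(\gamma\text{ is a limb})\,\Pw_x\bigl(X_{\sigma_{D\setminus\gamma}}=z(\gamma)\bigr). \]
The events $E_\gamma$ with $\gamma\in\Gamma$ are disjoint, and each implies that the root of $x$ is $o$. Their probabilities therefore add up to at most $\Pw_x(X_{\sigma_D}=o)$. Now multiply by $\xi(x)$ and sum over $x$.
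\end{proof}

\begin{remark}\label{remark:branching}
Regard the limbs at $o$ as individuals, the children of a limb being its extensions by one edge. Give $\gamma$ the type $(D\setminus\gamma,z(\gamma))$. By Lemma~\ref{lemma:restrict}, the law of the progeny of an individual, given that it is present, depends only on its type. The proof of Lemma~\ref{lemma:mean}, applied to the paths with one edge, shows that the function $(D,o)\mapsto H_D(o)$ is a right eigenvector of the mean matrix with eigenvalue $1$, apart from a source term $\xi(o)$. This is the counterpart of the Galton-Watson description in \cite[Sections~5 and~6]{stw}. Here, however, the progenies of different individuals are dependent.
\end{remark}

Next we describe the resampling. Let $W=(x_0,\dotsc,x_k)$ be a trajectory of the random walk stopped on leaving $D$, so that $x_0,\dotsc,x_{k-1}\in D$ and $x_k\notin D$. For a forest $f$ on $D$ and $y\in D$, set
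\[ f^W(y)=\begin{cases}
x_{j+1}&\text{if $W$ visits $y$ for the last time at step $j$,}\\
f(y)&\text{if $W$ does not visit $y$.}
\end{cases} \]

\begin{lemma}\label{lemma:update}
The map $f^W$ is a forest on $D$, and the following holds:
\begin{enumerate}
\item If $o\notin D$ and $W$ does not visit $o$, then every limb of $f^W$ at $o$ is a limb of $f$ that is not visited by $W$.
\item If $F$ has law $\mu_D$ and $W$ is an independent random walk, started at any vertex and stopped on leaving $D$, then $F^W$ has law $\mu_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The time of the last visit increases strictly along the new arrows, so they lead from every visited vertex to $x_k$. From any other vertex, the old arrows lead either to a visited vertex or out of $D$. Hence $f^W$ is a forest in which all visited vertices have root $x_k$. The vertices of a limb at $o$ have root $o$. If $x_k\ne o$, they are therefore unvisited and have kept their arrows. This proves (1).

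For (2) we may assume that $W$ starts in $D$, since otherwise $F^W=F$. First let the starting point have a strictly positive distribution $\rho$ on $D$. Consider the irreducible chain on $D\cup\{\partial\}$ that moves according to $p$ in $D$, goes to $\partial$ instead of leaving $D$, and jumps from $\partial$ according to $\rho$. Label each step from $y\in D$ to $\partial$ independently by a vertex $z\notin D$, chosen with probability proportional to $p(y,z)$.

Take the stationary version of this chain and condition it to be at $\partial$ at time $0$. Its past then splits into independent excursions $\dotsc,W_{-2},W_{-1}$, each distributed as $W$. By Proposition~\ref{proposition:tree}, the labelled steps following the last visits form a forest $L(W_{-1},W_{-2},\dotsc)$ with law $\mu_D$. If $W$ is independent of these excursions, then
\[ L(W_{-1},W_{-2},\dotsc)^W=L(W,W_{-1},W_{-2},\dotsc) \]
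has the same law. This proves (2) for the starting distribution $\rho$. The law of $F^W$ depends linearly on $\rho$, so we may let $\rho$ tend to a point mass.
\end{proof}

\section{A survival estimate}
\label{section:survival}

A critical Galton-Watson process with finite positive variance survives for $n$ generations with probability of order $1/n$. We now prove an upper bound of this kind for limbs, with $H_D$ in the role of the generation number. All our results on one-ended trees rest on it.

\begin{theorem}\label{theorem:survival}
Let $D\subset V$ be finite, $o\notin D$ and $t>0$. Then
\[ \mu_D\bigl(\text{there is a limb $\beta$ at $o$ with }H_D(\beta)\ge t\bigr)\le\frac{14\,H_D(o)}t . \]
\end{theorem}

\begin{proof}
We use induction on $\lvert D\rvert$, simultaneously for all $o$ and $t$. If $D$ is empty, then $(o)$ is the only limb and the claim is clear. Now let $D$ be non-empty and put $w=H_D(o)$. We may assume that $\xi\ne0$ and $14w<t$.

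For a non-trivial path $\gamma$, let $\gamma^-$ be the path obtained by removing its tip. Set
\[ \Gamma=\bigl\{\gamma\in\Paths(D,o)\setminus\{(o)\}: H_D(\gamma^-)<\tfrac t2\le H_D(\gamma)\bigr\}. \]
Since $H_D$ is increasing, no element of $\Gamma$ is an initial segment of another. Since $w<t/2$, every $\beta\in\Paths(D,o)$ with $H_D(\beta)\ge t$ has an initial segment in $\Gamma$, possibly $\beta$ itself. We say that $\gamma\in\Gamma$ \emph{survives} in a forest $f$ if it is an initial segment of a limb $\beta$ of $f$ with $H_D(\beta)\ge t$. Let $N(f)$ be the number of survivors, let $F$ have law $\mu_D$, and write $N=N(F)$. We have to show that $\Prob(N\ge1)\le14w/t$.

\smallskip
\emph{Many survivors.} Fix $\gamma\in\Gamma$ with tip $z$ and put $D'=D\setminus\gamma$. Then $z\notin D'$ and $\lvert D'\rvert<\lvert D\rvert$. Suppose that $\beta\in\Paths(D,o)$ has $\gamma$ as an initial segment, and let $\beta'\in\Paths(D',z)$ be the part of $\beta$ from $z$ onwards. We claim that
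\begin{equation}\label{eq:split}
H_D(\beta)\le H_D(\gamma^-)+H_{D'}(\beta').
\end{equation}
Indeed, consider a trajectory with $\tau_\beta\le\sigma_D<\tau_{\gamma^-}$. Its first visit to $\beta$ takes place in $\beta'$. Before that time it stays in $D\setminus\beta\subseteq D'$. Hence $\tau_{\beta'}\le\sigma_{D'}$, which proves \eqref{eq:split}.

If $\gamma$ survives in $F$, then $\gamma$ is a limb, and by \eqref{eq:split} the restriction of $F$ to $D'$ has a limb $\beta'$ at $z$ with $H_{D'}(\beta')\ge t/2$. Lemma~\ref{lemma:restrict} and the induction hypothesis give
\[ \Prob(\gamma\text{ survives in }F)\le\mu_D(\gamma\text{ is a limb})\cdot\frac{28\,H_{D'}(z)}t . \]
Summing over $\gamma$ by means of Lemma~\ref{lemma:mean}, we obtain $\Expect(N)\le28w/t$. Therefore
\begin{equation}\label{eq:many}
\Prob(N\ge4)\le\frac{7w}t .
\end{equation}

\smallskip
\emph{Few survivors.} Independently of $F$, take a Poisson number, with mean $5\xi(V)/t$, of independent random walks. Each starts with distribution $\xi/\xi(V)$ and is stopped on leaving $D$. The number of these walks that visit a given set $A$ is Poisson with mean $5H_D(A)/t$. In particular, $o$ is visited with probability at most $5w/t$, and a given $\gamma\in\Gamma$ is missed by all walks with probability at most $e^{-5/2}$.

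Update $F$ by these walks, one after the other, and call the result $F'$. By Lemma~\ref{lemma:update}(2), $F'$ has law $\mu_D$. Suppose that $N(F')\ge1$ and that no walk visits $o$. Then $F'$ has a limb $\beta$ at $o$ with $H_D(\beta)\ge t$. By repeated application of Lemma~\ref{lemma:update}(1), $\beta$ is a limb of $F$ that is missed by all walks. Its initial segment in $\Gamma$ thus survives in $F$ and is missed by all walks. Conditioning on $F$, we conclude that
\[ \Prob(N\ge1)=\Prob(N(F')\ge1)\le\frac{5w}t+\Prob(N\ge4)+3e^{-5/2}\,\Prob(1\le N\le3). \]
Subtract $\Prob(N\ge4)$ from both sides. Since $3e^{-5/2}<\frac14$, it follows that
\begin{equation}\label{eq:few}
\Prob(1\le N\le3)\le\frac43\cdot\frac{5w}t\le\frac{7w}t .
\end{equation}
Adding \eqref{eq:many} and \eqref{eq:few} completes the induction.
\end{proof}

\section{Ends of the wired spanning forest}
\label{section:ends}

We now choose the measure $\xi$ so that $H_D$ becomes a capacity. Note that the limbs of $F_\infty$ at $v$ are precisely the paths in the forest that lead from $v$ into its past.

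\begin{theorem}\label{theorem:past}
Let $G$ be a transient network, $v\in V$ and $t>0$. Then
\[ \Prob\bigl(F_\infty\text{ has a finite limb $\beta$ at $v$ with }\capa(\beta)\ge t\bigr)\le\frac{14\,c(v)}t . \]
\end{theorem}

\begin{proof}
Let $U$ be a finite set containing $v$. Define a measure on $U$ by $\xi(y)=\sum_{x\notin U}c(x)p(x,y)$. Since $c$ is an invariant measure for $p$,
\[ c(y)=\xi(y)+\sum_{x\in U}c(x)p(x,y)\qquad(y\in U). \]
The walk leaves $U$ almost surely, so iterating this equation gives $c(y)=\sum_{n\ge0}\Pw_\xi(X_n=y,\,n<\sigma_U)$. Decomposing according to the last visit to a set $A\subseteq U$ before time $\sigma_U$, we find that
\[ \Pw_\xi(\tau_A<\sigma_U)=\sum_{y\in A}c(y)\,\Pw_y(\sigma_U<\tau_A^+)=\capa_U(A). \]

Put $D=U\setminus\{v\}$. A path $\beta\in\Paths(D,v)$ contains $v$ and lies in $U$, so that $\tau_\beta\le\sigma_D$ if and only if $\tau_\beta<\sigma_U$. Hence $H_D(\beta)=\capa_U(\beta)\ge\capa(\beta)$. Let $\mathcal A$ be the set of forests on $D$ with a limb at $v$ of capacity at least $t$. Theorem~\ref{theorem:survival} yields
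\begin{equation}\label{eq:rooted}
\mu_D(\mathcal A)\le\frac{14\capa_U(v)}t .
\end{equation}

It remains to remove the additional root $v$. A forest on $U$ is the same as a forest on $D$ together with an arrow from $v$ to a neighbour whose root is not $v$. By \eqref{eq:root},
\[ Z_U=Z_D\sum_y p(v,y)\,\Pw_y(\sigma_U<\tau_v)=Z_D\,\frac{\capa_U(v)}{c(v)} . \]
The same decomposition, together with $\sum_yp(v,y)=1$ and \eqref{eq:rooted}, shows that
\[ \mu_U(F|_D\in\mathcal A)\le\frac{Z_D}{Z_U}\,\mu_D(\mathcal A)\le\frac{14\,c(v)}t . \]
The existence of a limb at $v$ with at most $n$ edges and capacity at least $t$ depends on only finitely many arrows. We may therefore first let $U$ increase to $V$ and then let $n\to\infty$.
\end{proof}

\begin{remark}
The order $1/t$ cannot be improved. On the $3$-regular tree with unit conductances, a path with $n$ edges has capacity $(n+3)/2$. By Wilson's algorithm, the past of a vertex is a Galton-Watson tree with offspring distribution $\operatorname{Bin}(2,\frac12)$, which reaches generation $n$ with probability of order $1/n$.
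\end{remark}

\begin{theorem}\label{theorem:rays}
Let $G$ be a transient network. Almost surely, every ray in the wired spanning forest either is the future of its first vertex or has finite capacity. In particular, if every ray of $G$ has infinite capacity, then almost surely all trees of the wired spanning forest have one end.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem:past} and the countability of $V$, it holds almost surely for every $v$ that the capacities of the finite limbs at $v$ are bounded. On this event every infinite limb has finite capacity.

Let $(x_0,x_1,\dotsc)$ be a ray in the forest that is not the future of $x_0$. Then $F_\infty(x_{k+1})=x_k$ for some $k$. Only one arrow leaves $x_{k+1}$, so the next edge of the ray must satisfy $F_\infty(x_{k+2})=x_{k+1}$, and so on. Thus $(x_k,x_{k+1},\dotsc)$ is an infinite limb, and the whole ray has finite capacity by subadditivity.

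If no ray of $G$ has finite capacity, then all rays in the forest are futures. The futures of two vertices that are adjacent in the forest differ in one vertex. Hence any two futures in the same tree differ in only finitely many vertices.
\end{proof}

\subsection{Uniform transience}
To apply Theorem~\ref{theorem:rays}, we need an elementary fact from potential theory.

\begin{lemma}\label{lemma:infinite}
In a uniformly transient network, every infinite set has infinite capacity.
\end{lemma}

\begin{proof}
Suppose that $A$ is infinite and that $\kappa=\capa(A)$ is finite. Let $\varepsilon>0$. Choose a finite set $B\subset A$ with $\capa(B)>\kappa-\varepsilon$, and a finitely supported function $\varphi$ with $\varphi|_B=1$ and $\En(\varphi)<\kappa+\varepsilon$. Let $x\in A$ be a vertex with $\varphi(x)=0$. There is a finitely supported function $\psi$, equal to $1$ on $B\cup\{x\}$, with $\En(\psi)<\kappa+\varepsilon$.

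The function $\frac12(\varphi+\psi)$ equals $1$ on $B$, so its energy exceeds $\kappa-\varepsilon$. The function $\psi-\varphi$ equals $1$ at $x$. By the parallelogram law,
\[ \capa(x)\le\En(\psi-\varphi)=2\En(\varphi)+2\En(\psi)-4\En\bigl(\tfrac12(\varphi+\psi)\bigr)<8\varepsilon . \]
As $\varepsilon$ is arbitrary, the network is not uniformly transient.
\end{proof}

\begin{theorem}\label{theorem:uniform}
If $G$ is uniformly transient, then almost surely all trees of the wired spanning forest have one end.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lemma:infinite} and Theorem~\ref{theorem:rays}.
\end{proof}

\begin{remark}
Theorem~\ref{theorem:uniform} applies to $\Z^d$, $d\ge3$, with arbitrary conductances bounded below and any locally finite set of additional edges. It also covers graphs of bounded degree with very poor isoperimetry. For example, join each of a sequence of three-dimensional discrete cubes, of arbitrary sizes, to $\Z^3$ by an edge. Effective resistances within such cubes are uniformly bounded, so the resulting graph is uniformly transient, and it remains so when further edges are added.
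\end{remark}

\subsection{Anchored isoperimetric inequalities}
Let $\Phi\colon(0,\infty)\to(0,\infty)$ be non-decreasing. We say that $G$ satisfies the \emph{anchored $\Phi$-isoperimetric inequality} at $o$ if $c(\partial K)\ge\Phi(c(K))$ for all finite connected sets $K$ containing $o$. The following lemma is a version of the resistance bound in \cite{lms}. We reproduce the level set argument to make clear that it uses only connected sets and needs no regularity of $\Phi$.

\begin{lemma}\label{lemma:iso}
Suppose that $G$ satisfies the anchored $\Phi$-isoperimetric inequality at $o$. If $A$ is finite, connected and contains $o$, then
\[ \frac1{\capa(A)}\le\frac4{\Phi(c(A))}+4\int_{c(A)}^\infty\frac{ds}{\Phi(s)^2} . \]
\end{lemma}

\begin{proof}
Let $U\supseteq A$ be finite, and set $R=1/\capa_U(A)$ and $u(x)=R\,\Pw_x(\tau_A<\sigma_U)$. For $0<r\le R$, the set $K_r=\{u\ge r\}$ lies between $A$ and $U$. Since $u$ is harmonic on $U\setminus A$, the maximum principle shows that every component of $K_r$ meets $A$. Hence $K_r$ is connected. Moreover,
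\[ \sum_{x\in K_r,\,y\notin K_r}c(x,y)\bigl(u(x)-u(y)\bigr)=R\capa_U(A)=1, \]
and all terms are non-negative. Write $b=c(\partial K_r)$. The boundary edges along which $u$ drops by at most $2/b$ then have total conductance at least $b/2$. If $r'=r-2/b$ is positive, their outer endpoints lie in $K_{r'}\setminus K_r$, so that
\[ c(K_{r'})\ge c(K_r)+\tfrac12\Phi(c(K_r)). \]

Start with $r_0=R$ and repeat the step $r\mapsto r'$ until the level is no longer positive. Define $v_0=c(A)$, $v_{k+1}=v_k+\frac12\Phi(v_k)$ and $a_k=1/\Phi(v_k)$. By induction, $c(K_{r_k})\ge v_k$ as long as $r_k>0$, and thus $r_k-r_{k+1}\le2a_k$. The procedure stops because $U$ is finite. It follows that $R\le2\sum_{k\ge0}a_k$. On the other hand,
\[ \int_{v_k}^{v_{k+1}}\frac{ds}{\Phi(s)^2}\ge\frac{a_{k+1}^2}{2a_k}\ge a_{k+1}-\frac{a_k}2 . \]
Summing over $0\le k<n$ gives $\sum_{k=1}^na_k\le a_0+2\int_{v_0}^\infty\Phi(s)^{-2}\,ds$. This proves the stated bound for $R$, and we let $U$ increase to $V$.
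\end{proof}

\begin{theorem}\label{theorem:anchored}
Suppose that $c_0=\inf_xc(x)>0$, and that $G$ satisfies the anchored $\Phi$-isoperimetric inequality at $o$ for some $\Phi$ with \eqref{eq:thomassen}. Then almost surely all trees of the wired spanning forest have one end. Furthermore, for $n\ge1$,
\[ \Prob(F_\infty\text{ has a limb at $o$ with $n$ edges})
\le56\,c(o)\biggl(\frac1{\Phi(c_0n)}+\int_{c_0n}^\infty\frac{ds}{\Phi(s)^2}\biggr). \]
\end{theorem}

\begin{proof}
Lemma~\ref{lemma:iso} with $A=\{o\}$ shows that $G$ is transient. By \eqref{eq:thomassen}, $\Phi$ is unbounded, so the bound in the lemma decreases to $0$ as $c(A)\to\infty$. Given a ray, join its first vertex to $o$ by a finite path. Apply the lemma to the unions of this path with the initial segments of the ray. Since $c(A)\ge c_0\lvert A\rvert$, their capacities tend to infinity, and by subadditivity the ray has infinite capacity. The first claim now follows from Theorem~\ref{theorem:rays}. The second follows from Theorem~\ref{theorem:past} and Lemma~\ref{lemma:iso}, because a path $\beta$ with $n$ edges satisfies $c(\beta)\ge c_0n$.
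\end{proof}

\begin{remark}
The hypothesis in \cite{lms} is phrased as the convergence of a series of the form $\sum_ka_k$. This implies \eqref{eq:thomassen}, since the integral of $\Phi^{-2}$ over $[v_k,v_{k+1}]$ is at most $a_k/2$. That formulation is therefore covered as well. The assumption $c_0>0$ cannot simply be omitted from Theorem~\ref{theorem:anchored}: as noted in \cite{hutchcroft2018}, a counterexample is obtained by attaching a ray with exponentially decreasing conductances to a $3$-regular tree.
\end{remark}

\section{Trees with more than one end}
\label{section:converse}

In this section we examine how far the hypotheses of Theorems~\ref{theorem:rays} and~\ref{theorem:uniform} are necessary. We first show that, for all trees to have one end, the trace $\mathcal X=\{X_0,X_1,\dotsc\}$ of the random walk must have infinite capacity.

Let $G$ be transient. For a finite set $A$, let $e_A(x)=\one_{\{x\in A\}}\,c(x)\,\Pw_x(\tau_A^+=\infty)$ be its equilibrium measure. The Green function $g(x,y)=\sum_n\Pw_x(X_n=y)/c(y)$ is symmetric, and a last exit decomposition gives $\Pw_x(\tau_A<\infty)=\sum_yg(x,y)e_A(y)$. Hence, for finite sets $S$ and $A$,
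\begin{equation}\label{eq:sweep}
\sum_ze_S(z)\,\Pw_z(\tau_A<\infty)=\sum_ye_A(y)\,\Pw_y(\tau_S<\infty)\le\capa(A).
\end{equation}

\begin{proposition}\label{proposition:trace}
Let $G$ be transient and $o\in V$. Then
\[ \Prob(T_o\text{ is infinite})\ge\Ew_o\biggl(\frac{\capa(o)}{\capa(\mathcal X)}\biggr). \]
Consequently, if almost surely all trees of the wired spanning forest have one end, then $\capa(\mathcal X)=\infty$ almost surely.
\end{proposition}

\begin{proof}
Let $S$ be the ball of radius $n$ around $o$, and put $Y=\sum_{z\in T_o}e_S(z)$. Start Wilson's algorithm with a walk from $y$, and condition on this walk. If it reaches $o$, then the branch of $y$ is contained in $\{X_0,\dotsc,X_{\tau_o}\}$. By \eqref{eq:sweep}, the conditional expectation of $Y$ is at most the capacity of this set. Summing over the $y$ with $e_S(y)>0$ and using Jensen's inequality, we get
\[ \Prob(Y>0)=\sum_ye_S(y)\,\Expect\Bigl(\frac1Y;\,y\in T_o\Bigr)
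\ge\sum_ye_S(y)\,\Ew_y\Bigl(\frac1{\capa(\{X_0,\dotsc,X_{\tau_o}\})};\,\tau_o<\infty\Bigr). \]

Let $(x_0,\dotsc,x_k)$ be a trajectory from $y\in S$ that first reaches $o$ at step $k$. By reversibility,
\[ e_S(y)\prod_{i<k}p(x_i,x_{i+1})
=c(o)\,\Pw_o\bigl((X_0,\dotsc,X_k)=(x_k,\dotsc,x_0),\ X_j\notin S\text{ for all }j>k\bigr). \]
Up to a null set, the events on the right partition $\{\tau_o^+=\infty\}$. Therefore
\[ \Prob(Y>0)\ge\capa(o)\,\Ew_o\Bigl(\frac1{\capa(\mathcal X)}\Bigm|\tau_o^+=\infty\Bigr)
\ge\capa(o)\,\Ew_o\Bigl(\frac1{\capa(\mathcal X)}\Bigr). \]
In the last step we used that the conditioned walk is distributed as the part of the unconditioned walk from its last visit to $o$ onwards.

The measure $e_S$ is supported on vertices at distance $n$ from $o$, so $Y>0$ implies that $T_o$ reaches distance $n$. Letting $n\to\infty$ proves the inequality. The last statement follows from Proposition~\ref{proposition:lms}.
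\end{proof}

\begin{remark}
Lyons, Peres and Schramm \cite[Lemma~1.2]{lps} proved the following for two independent copies of a transient chain with arbitrary starting points: the second meets the loop erasure of the first with at least $2^{-8}$ times the probability that it meets the first. The left-hand side of \eqref{eq:sweep} increases to $\capa(A)$ as $S$ increases to $V$, and by monotone convergence this remains true for infinite $A$. Hence $\Ew_o(\capa(\mathcal X))$ is at most $2^8$ times the expected capacity of the loop-erased walk. On a transient spherically symmetric tree, all rays from the root have the same capacity. For these networks, the condition of Theorem~\ref{theorem:rays} is thus necessary as well as sufficient.
\end{remark}

Uniform transience is preserved when conductances are increased or edges are added. Among the sufficient conditions on transient networks with this property, it turns out to be the weakest.

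\begin{theorem}\label{theorem:characterisation}
For a transient network $G=(V,c)$, the following are equivalent:
\begin{enumerate}
\item $G$ is uniformly transient.
\item For every network $G'=(V,c')$ with $c'\ge c$, almost surely all trees of the wired spanning forest of $G'$ have one end.
\end{enumerate}
\end{theorem}

\begin{proof}
Since capacity is increasing in $c$, Theorem~\ref{theorem:uniform} shows that (1) implies (2).

Now suppose that (1) fails, and fix $x_0\in V$. We construct pairwise disjoint finite sets $U_1,U_2,\dotsc$, not containing $x_0$, and vertices $x_n\in U_n$ such that
\[ \kappa_n:=\capa_{U_n}(x_n)\le4^{-n}. \]
Let $K=\{x_0\}\cup U_1\cup\dotsb\cup U_{n-1}$. Since (1) fails, there are a vertex $x_n$ and a finitely supported function $\varphi$ with $\varphi(x_n)=1$ and
\[ 4\En(\varphi)<\min\Bigl\{4^{-n},\ \min_{y\in K}\capa(y)\Bigr\}. \]
By \eqref{eq:cap} we have $\varphi(y)^2\capa(y)\le\En(\varphi)$ for all $y$, so $\lvert\varphi\rvert<\frac12$ on $K$. The function $\max\{2\varphi-1,0\}$ therefore vanishes on $K$, equals $1$ at $x_n$, and has energy at most $4^{-n}$. We take $U_n$ to be its support.

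Let $G'$ be obtained from $G$ by adding a new edge of conductance $1$ between $x_n$ and $x_{n+1}$ for every $n\ge0$. This network is locally finite and transient. Consider the random walk on $G'$ when it is at $x_n$, where $n\ge1$. It takes each of the two new edges with probability $1/(c(x_n)+2)$. With probability $\kappa_n/(c(x_n)+2)$ it takes an old edge and leaves $U_n$ before returning to $x_n$; we call this an escape. Otherwise it returns to $x_n$ within $U_n$. An escape thus occurs before the next use of a new edge with probability $\kappa_n/(2+\kappa_n)\le\frac12\cdot4^{-n}$.

Up to the first escape, the index $n$ can be coupled with simple random walk on the non-negative integers. Whatever its starting point, that walk reaches $0$ almost surely, and it visits $n$ at most $2n$ times on average before doing so. Hence the walk on $G'$ from any $x_k$ reaches $x_0$ with probability at least
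\[ 1-\sum_{n\ge1}n\,4^{-n}=\tfrac59 . \]
In $G'$, each $x_k$ therefore belongs to $T_{x_0}$ with probability at least $\frac59$. By Fatou's lemma, $T_{x_0}$ is infinite with probability at least $\frac59$. Proposition~\ref{proposition:lms} now shows that (2) fails.
\end{proof}

\section{Other Markov chains}
\label{section:other}

Reversibility played no part in Sections~\ref{section:finite} and~\ref{section:survival}, since Wilson's theorem and Proposition~\ref{proposition:tree} hold for general Markov chains. Let $p$ be an irreducible transient chain on $V$ with finite in- and out-degrees, and suppose that it has a positive invariant measure $m$. Define capacities by the sums in \eqref{eq:capU} and \eqref{eq:cap}, with $m(x)$ in place of $c(x)$. The measures $\mu_U$ converge to the law of the oriented forest $F_\infty$ produced by Wilson's algorithm rooted at infinity. The proof of Theorem~\ref{theorem:past} uses only that $c$ is an invariant measure. Taking $\xi(y)=\sum_{x\notin U}m(x)p(x,y)$ in that proof, we obtain
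\[ \Prob\bigl(F_\infty\text{ has a finite limb $\beta$ at $v$ with }\capa(\beta)\ge t\bigr)\le\frac{14\,m(v)}t . \]
Theorem~\ref{theorem:rays} follows as before. This covers, for instance, simple random walk on transient Eulerian directed graphs, where $m$ is the out-degree.

Lemma~\ref{lemma:infinite}, on the other hand, does depend on reversibility. Consider the walk on $\Z$ that steps to the right with probability $q\in(\frac12,1)$ and to the left otherwise, and let $m$ be counting measure. Every non-empty set then has capacity $2q-1$. All arrows of $F_\infty$ point to the right, so the forest is a single tree with two ends, although the capacities of the vertices are bounded below.

Even for networks, we have not obtained a condition that is both necessary and sufficient for all trees to have one end. The case not decided by Theorem~\ref{theorem:rays} and Proposition~\ref{proposition:trace} is that in which some rays have finite capacity while the trace of the random walk almost surely does not. By the example in \cite{hutchcroft2018}, a complete criterion cannot be invariant under rough isometries.

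\end{document}
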